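# SHARP UNIQUENESS IN BOUNDED TIME INVERSE SCATTERING FOR SEMILINEAR DIRAC EQUATIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the pairs of smooth nonlinearities $F(x,z)$ for which the semilinear Dirac equation has the same time $T$ solution map. They are exactly the pairs related by an explicit gauge transformation that returns to the identity at time $T$. A theorem of Yi recovers $F$ for $|z|\le M$, where $M$ bounds the amplitude of the initial data, provided that $\partial_zF(x,0)$ and $\partial_z^2F(x,0)$ are known for all $x$. We show that no knowledge of the second derivative is needed. It suffices that the first derivative be known at one point, or have norm below the sharp threshold $\pi/T$ at one point. Moreover, $F$ is then determined at every value reached by a solution. The proof uses the invariance of the solution map under time translation, followed by a Grönwall argument for three-wave interactions.

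## 1. Introduction

The Dirac equation is the relativistic wave equation for particles of spin $1/2$. Self-interaction is modeled by a nonlinear term such as $\langle\beta u,u\rangle u$; see [6] for many such models and their symmetries. We study the recovery of this term in

$$
\begin{cases}
i\partial_tu+i\alpha\cdot\nabla u-\beta u=F(x,u)&\text{on }(0,T)\times\mathbb R^3,\\
u(0,x)=\phi(x),
\end{cases}\tag{1.1}
$$

with the following conventions.

1. The solution $u$ takes values in $\mathbb C^4$.
2. With $\sigma_1,\sigma_2,\sigma_3$ the Pauli matrices,
$$\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.$$
These four Hermitian matrices anticommute pairwise and square to $I$.
3. Derivatives in $z\in\mathbb C^4$ are real derivatives, so $\partial_zF(x,z)$ is a real-linear map. The operator norm is written $|\cdot|$.
4. A smooth map $F:[0,T]\times\mathbb R^3\times\mathbb C^4\to\mathbb C^4$ is *admissible* if $F(t,x,0)=0$ and its derivatives of every order are bounded for $z$ in bounded sets. It is *autonomous* if it does not depend on $t$.

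The question is how much of an autonomous $F$ can be read from the map $u(0)\mapsto u(T)$. We rely on the standard theory of the direct problem.

**Theorem 1.1** ([10, Sections 6.3–6.5])**.** *Let $F$ be admissible and $s>3/2$. Solutions of (1.1) in $C([0,T];H^s)$ are unique. The set $\mathcal D^s$ of data for which such a solution exists is open in $H^s$, and the map $\phi\mapsto u^\phi$ is smooth from $\mathcal D^s$ to $C([0,T];H^s)$. If $\sigma\ge s$, then $\mathcal D^\sigma=\mathcal D^s\cap H^\sigma$.*

**Definition 1.1.** Fix $s>3/2$, and suppose that $H^s_\delta=\{\phi:\|\phi\|_{H^s}<\delta\}$ lies in $\mathcal D^s$. The *time $T$ solution map* is $S(\phi)=u^\phi(T)$, for $\phi\in H^s_\delta$. The *reachable sets* are
$$\mathcal R(t)=\{(x,u^\phi(t,x)):x\in\mathbb R^3,\ \phi\in H^s_\delta\},\qquad \mathcal R=\bigcup_{0\le t\le T}\mathcal R(t).$$

Let $M=\sup\{\|\phi\|_{L^\infty}:\phi\in H^s_\delta\}$, and let $B_M\subset\mathbb C^4$ be the closed ball of radius $M$. The closure of $\mathcal R(0)$ is $\mathbb R^3\times B_M$. When two nonlinearities are compared, a subscript $j=1,2$ marks the objects belonging to $F_j$.

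Yi [15] proved that $S_1=S_2$ implies $\partial_z^3F_1=\partial_z^3F_2$ on $\mathbb R^3\times B_M$. This gives $F_1=F_2$ on that set if the first and second derivatives at $z=0$ are assumed to agree for all $x$.

Some assumption is necessary. If $F(x,e^{i\theta}z)=e^{i\theta}F(x,z)$ for real $\theta$, then adding $2\pi z/T$ to $F$ multiplies every solution by $e^{-2\pi it/T}$ and leaves $S$ unchanged. Our main theorem identifies every failure of uniqueness.

Write (1.1) as
$$P_0u=G(x,u),\qquad P_0=\partial_t+\alpha\cdot\nabla,\qquad G=-i(\beta z+F).\tag{1.2}$$
Let $\mathcal C$ be the algebra of real-linear maps of $\mathbb C^4$ that commute with $\alpha_1,\alpha_2,\alpha_3$. A projection onto $\mathcal C$ is
$$\mathbb E=\mathbb E_1\mathbb E_2\mathbb E_3,\qquad \mathbb E_kK=\tfrac12(K+\alpha_kK\alpha_k).$$
For autonomous $F_1,F_2$ we set
$$b_j(x)=\mathbb E\big(-i\,\partial_zF_j(x,0)\big),\qquad g(t,x)=e^{tb_2(x)}e^{-tb_1(x)}.\tag{1.3}$$

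**Theorem 1.2.** *Let $F_1,F_2$ be autonomous and admissible, with time $T$ solution maps defined on $H^s_\delta$. Then $S_1=S_2$ if and only if both of the following hold:*

*(i) $e^{Tb_1(x)}=e^{Tb_2(x)}$ for all $x\in\mathbb R^3$.*

*(ii) For all $t\in[0,T]$ and $(x,z)\in\mathcal R_1(t)$,*
$$G_2(x,g(t,x)z)=g(t,x)G_1(x,z)+(P_0g)(t,x)z.$$

*In that case $u_2^\phi=gu_1^\phi$ for every $\phi\in H^s_\delta$, and*
$$F_2(x,z)-F_1(x,z)=i\big(b_2(x)-b_1(x)\big)z\quad\text{on }\mathbb R^3\times B_M.\tag{1.4}$$
*Moreover, $b_2-b_1$ vanishes either nowhere or identically.*

In particular, $S$ always determines $\partial_z^2F$ on $\mathbb R^3\times B_M$. Very little is needed to remove the gauge.

**Theorem 1.3.** *In the setting of Theorem 1.2, suppose that $S_1=S_2$ and that one of the following holds:*

*(a) $\partial_zF_1(x_0,0)=\partial_zF_2(x_0,0)$ at one point $x_0$.*

*(b) $|\partial_zF_1(x_0,0)|+|\partial_zF_2(x_0,0)|<2\pi/T$ at one point $x_0$.*

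*(c) The time $T'$ solution maps also agree, for some $T'\in(0,T)$ with $T'/T$ irrational.*

*Then $\mathcal R_1=\mathcal R_2$, and $F_1=F_2$ on $\overline{\mathcal R_1}\supset\mathbb R^3\times B_M$.*

For the cubic nonlinearity the ambiguity can be listed completely.

**Corollary 1.1.** *In the setting of Theorem 1.2, let $F_1=\langle\beta z,z\rangle z$. Then $S_2=S_1$ if and only if $F_2=F_1+2\pi nz/T$ on $\mathcal R_1$ for some integer $n$.*

One step of the proof also extends Yi's uniqueness statement to time-dependent nonlinearities.

**Theorem 1.4.** *Let $F_1,F_2$ be admissible, possibly depending on $t$, with $S_1=S_2$ on $H^s_\delta$. Suppose that $\partial_z^kF_1(t,x,0)=\partial_z^kF_2(t,x,0)$ for $k=1,2$ and all $(t,x)$. Then $u_1^\phi=u_2^\phi$ for all $\phi\in H^s_\delta$, and $F_1(t,\cdot)=F_2(t,\cdot)$ on $\mathcal R_1(t)$ for each $t$.*

*Remark.*

1. Condition (b) is automatic if both $\partial_zF_j(x,0)$ tend to zero at infinity, at any rate. Its constant is sharp, since $F=\pi z/T$ and $F=-\pi z/T$ have the same solution map.
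2. The set $\overline{\mathcal R_1}$ is optimal, since a change of $F_1$ outside it affects no solution. It can be much larger than $\mathbb R^3\times B_M$. For $F=iz$ the solutions are $e^t$ times free solutions, and $\overline{\mathcal R}=\mathbb R^3\times B_{e^TM}$.
3. The gauge need not be scalar or independent of $x$. The conjugate-linear map $Jz=\beta\alpha_2\bar z$ belongs to $\mathcal C$. Take a real $\psi\in C_c^\infty(\mathbb R^3)$, and set $\kappa=e^{\psi J}$, $c_1=0$ and $c_2=2\pi i/T$. The equations with $G_j=(\kappa c_j+\alpha\cdot\nabla\kappa)\kappa^{-1}z$ have the solutions $\kappa e^{tc_j}v$, where $P_0v=0$. Thus $S_1=S_2$, with $g=\kappa e^{2\pi it/T}\kappa^{-1}$.

We now place these results among earlier work. The use of nonlinear wave interactions in inverse problems goes back to Kurylev, Lassas and Uhlmann [9]. Three-wave interactions for systems were developed by Chen, Lassas, Oksanen and Paternain [3], who later treated coupled spinor fields [4]. General nonlinearities in scalar wave equations are studied in [8, 11, 12]. Recovery up to gauge, and the reachable set, are discussed for elliptic equations in [7].

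The closest result to ours is [15]. For the one-dimensional Dirac equation, Sasaki [13] recovers the Taylor coefficients of a nonlinearity vanishing to fifth order from the scattering operator. For the linear Schrödinger equation, the time $T$ map is known to determine potentials that decay at infinity [1, 2]. Theorem 1.2 includes linear Dirac equations, with smooth bounded matrix potentials that need be neither Hermitian nor decaying.

Going beyond [15] raises three difficulties.

- **Low order terms.** The leading part of a three-wave interaction is produced by $\partial_z^3F$. It gives no information when $F$ is linear or quadratic.
- **An unknown gauge.** Since uniqueness is false in general, the proof has to construct the transformation relating the two equations.
- **Interior collisions.** The waves entering and leaving a collision are transported by matrices that depend on $F$. Yi removes these matrices by moving the collision to $t=0$, which restricts the conclusion to $|z|\le M$.

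Our starting point is that a time $T$ map preserves the generator of its flow. If $S_1=S_2$, the common map therefore preserves the difference of the two generators, which is the pointwise vector field $G_2-G_1$. Such a field cannot mix waves traveling in opposite directions, and the anticommutation relations then force it to be linear. Taking brackets with the generator produces a finite-dimensional space of such fields, from which we obtain the gauge near $z=0$. Finally, the transport matrices at time $t$ depend only on earlier times. This turns the information from interior collisions into a Grönwall inequality.

Section 2 records the linearized equations, and Section 3 constructs their oscillatory solutions. Section 4 exploits time translation, and Section 5 constructs the gauge. Section 6 computes the three-wave interaction, which is used in Section 7 to prove Theorem 1.4. The remaining results are proved in Section 8.

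## 2. Asymptotic analysis

We work with (1.2), noting that $G$ is admissible exactly when $F$ is. Identify $\mathbb C^4$ with Euclidean $\mathbb R^8$, so that the $\alpha_k$ become real symmetric matrices. Primes on nonlinearities denote derivatives in $z$, and $G^{(k)}(u)$ stands for $\partial_z^kG(t,x,u(t,x))$. We write $H^\infty=\bigcap_\sigma H^\sigma$, and $C_b^\infty$ for the bounded smooth functions with bounded derivatives of all orders.

Let $\phi\in H^s_\delta\cap H^\infty$ and $u=u^\phi$. By Theorem 1.1 and the equation, $u\in C^\infty([0,T];H^\sigma)$ for every $\sigma$. The linearized operator is
$$P=P_0-A,\qquad A=G'(u)\in C_b^\infty.$$
It is symmetric hyperbolic. Its Cauchy problem is therefore well posed in both time directions, and
$$\|w(t)\|_{H^\sigma}\le C_\sigma\Big(\|w(0)\|_{H^\sigma}+\int_0^t\|Pw(t')\|_{H^\sigma}\,dt'\Big).\tag{2.1}$$

Take data $\phi+\sum_{l=1}^3\epsilon_l\phi_l$ with $\phi_l\in H^\infty$. Let $w_l$, $w_{lm}$ and $w_{123}$ be the corresponding $\epsilon$-derivatives of the solution at $\epsilon=0$. Differentiating (1.2), as Theorem 1.1 permits, gives the following.

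**Proposition 2.1.** *We have $w_l(0)=\phi_l$, $w_{lm}(0)=w_{123}(0)=0$, and*
$$
\begin{aligned}
Pw_l&=0,\qquad Pw_{lm}=G''(u)(w_l,w_m),\\
Pw_{123}&=G'''(u)(w_1,w_2,w_3)+G''(u)(w_1,w_{23})\\
&\quad+G''(u)(w_2,w_{13})+G''(u)(w_3,w_{12}).
\end{aligned}\tag{2.2}
$$
*The values of these functions at time $T$ are $DS(\phi)[\phi_l]$, $D^2S(\phi)[\phi_l,\phi_m]$ and $D^3S(\phi)[\phi_1,\phi_2,\phi_3]$. In particular, $DS(\phi)$ is invertible on $H^s$.*

We extend all linear and multilinear maps to $\mathbb R^8\otimes\mathbb C$. The imaginary unit of this complexification is written $\mathbf i$, to distinguish it from the $i$ in (1.1). Proposition 2.1 remains valid for complexified $\phi_l$ by multilinearity.

## 3. Geometric optics

### 3.1. Notations

The maps $\mathbb E_k$ commute with each other, and $\mathbb E_kK$ commutes with $\alpha_k$. Hence $\mathbb E$ is indeed a projection onto $\mathcal C$. It satisfies
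$$|\mathbb EK|\le|K|,\qquad \mathbb E(c_1Kc_2)=c_1(\mathbb EK)c_2\quad(c_1,c_2\in\mathcal C).\tag{3.1}$$
It also annihilates any map that anticommutes with some $\alpha_k$. Thus
$$\mathbb E(\alpha_k)=0,\qquad \mathbb E(\alpha_k\alpha_l)=\delta_{kl}I,\qquad \mathbb E(i\beta)=\mathbb E(i\alpha_k\beta)=0.\tag{3.2}$$

For a unit vector $\omega\in\mathbb R^3$, put
$$\theta_\omega=x\cdot\omega-t,\qquad \Pi_\omega=\tfrac12(I+\alpha\cdot\omega),\qquad E_\omega=\Pi_\omega\mathbb R^8.$$
Then $\Pi_\omega$ and $\Pi_{-\omega}$ are complementary orthogonal projections. The anticommutation relations give
$$\Pi_\omega\alpha_k\Pi_\omega=\omega_k\Pi_\omega.\tag{3.3}$$
The *transport matrix* $W_\omega(t,x):E_\omega\to E_\omega$ is defined by
$$(\partial_t+\omega\cdot\nabla)W_\omega=\Pi_\omega AW_\omega,\qquad W_\omega(0,x)=I.\tag{3.4}$$
This is a linear ODE along each ray, so $W_\omega$ is invertible and $W_\omega^{\pm1}\in C_b^\infty$.

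### 3.2. Oscillatory solutions

The next two lemmas are instances of Lax's construction; see [10, Chapter 5].

**Lemma 3.1.** *Let $f\in C_c^\infty(\mathbb R^3;E_\omega)$ and $h\in C_c^\infty([0,T]\times\mathbb R^3;\mathbb R^8)$. Let $a$ be the $E_\omega$-valued solution of*
$$(\partial_t+\omega\cdot\nabla)a=\Pi_\omega(Aa+h),\qquad a(0)=f.$$
*For real $\mu$ with $|\mu|\ge1$, let $Pw=e^{\mathbf i\mu\theta_\omega}h$ and $w(0)=e^{\mathbf i\mu x\cdot\omega}f$. Then, uniformly in $t\in[0,T]$,*
$$\|w-e^{\mathbf i\mu\theta_\omega}a\|_{L^2}\le C|\mu|^{-1},\qquad \|w-e^{\mathbf i\mu\theta_\omega}a\|_{L^4}\le C|\mu|^{-1/4}.$$
*If $h=0$, then $a(t,x)=W_\omega(t,x)f(x-t\omega)$.*

*Proof.* For every amplitude $c$,
$$P(e^{\mathbf i\mu\theta_\omega}c)=e^{\mathbf i\mu\theta_\omega}(-2\mathbf i\mu\Pi_{-\omega}c+Pc).$$
By (3.3), $\Pi_\omega(Pa-h)=0$. With $\tilde a=(2\mathbf i\mu)^{-1}(Pa-h)$ we therefore have
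$$P\big(e^{\mathbf i\mu\theta_\omega}(a+\tilde a)\big)=e^{\mathbf i\mu\theta_\omega}(h+P\tilde a).$$
By (2.1), $w-e^{\mathbf i\mu\theta_\omega}a$ is $O(|\mu|^{-1})$ in $L^2$ and $O(1)$ in $H^1$. The $L^4$ bound follows from $\|v\|_{L^4}\le C\|v\|_{L^2}^{1/4}\|v\|_{H^1}^{3/4}$. The last assertion follows from (3.4). ∎

**Lemma 3.2.** *Let $\psi=\tau t+\xi\cdot x$ with $\tau^2\ne|\xi|^2$, and let $h$ be as above. Suppose that $Pw=e^{\mathbf i\lambda\psi}h+r_\lambda$ and $w(0)=0$, where $\sup_t\|r_\lambda\|_{L^2}\to0$ as $\lambda\to\infty$. Then $\sup_t\|w\|_{L^2}\to0$.*

*Proof.* The matrix $\tau+\alpha\cdot\xi$ is invertible. Apply (2.1) to $w-(\mathbf i\lambda)^{-1}e^{\mathbf i\lambda\psi}(\tau+\alpha\cdot\xi)^{-1}h$. ∎

## 4. Time translation and second order linearization

In this section and the next, the given nonlinearities are autonomous.

**Definition 4.1.** Let $0<\eta\le\delta$. An autonomous admissible map $Y(x,z)$ is a *point symmetry* of $S$ on $H^s_\eta$ if
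$$DS(\phi)[Y(\phi)]=Y(S(\phi))\qquad\text{for all }\phi\in H^s_\eta\cap H^\infty.\tag{4.1}$$
We denote by $\mathfrak g$ the real vector space of those $L\in C_b^\infty(\mathbb R^3;\mathcal C)$ for which $L(x)z$ is a point symmetry on some $H^s_\eta$.

**Lemma 4.1.** *Let $X(\phi)=-\alpha\cdot\nabla\phi+G(\phi)$. For $\phi\in H^s_\delta\cap H^\infty$,*
$$DS(\phi)[X(\phi)]=X(S(\phi)).\tag{4.2}$$
*Consequently, if $S_1=S_2$, then $G_2-G_1$ is a point symmetry of this map on $H^s_\delta$.*

*Proof.* Since $G$ is autonomous, $\partial_tu=X(u)$ solves $Pw=0$. Its initial and final values give (4.2). The second claim follows by subtracting (4.2) for $G_1$ from (4.2) for $G_2$. ∎

**Proposition 4.1.** *Let $Y$ be a point symmetry on $H^s_\eta$, and let $L(x)=Y'(x,0)$. Then $L\in\mathfrak g$, and*
$$Y(x,z)=L(x)z\qquad\text{for }x\in\mathbb R^3,\ |z|\le\eta M/\delta.$$

*Proof.* Fix $\phi\in H^s_\eta\cap H^\infty$. Differentiating (4.1) in a direction $v\in H^\infty$ gives
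$$DS(\phi)[Y'(\phi)v]=Y'(S(\phi))\,DS(\phi)[v]-D^2S(\phi)[Y(\phi),v].\tag{4.3}$$
This identity is linear in $v$, so it holds for complexified $v$. Let $O$ be any open ball of radius $T/2$. We take
$$v=e^{\mathbf i\lambda x\cdot\omega}f,\qquad f\in C_c^\infty(O;E_\omega),\qquad\lambda\to\infty.$$

Consider first the right side of (4.3). Let $w_1,w_2$ solve $Pw=0$ with data $Y(\phi)$ and $v$, respectively. The function $w_1$ lies in $C_b^\infty$ and does not depend on $\lambda$. By Lemma 3.1,
$$w_2=e^{\mathbf i\lambda\theta_\omega}a+O_{L^2}(\lambda^{-1}),$$
with $a$ supported in the tube $\{x-t\omega\in O\}$. Hence
$$Pw_{12}=e^{\mathbf i\lambda\theta_\omega}G''(u)(w_1,a)+O_{L^2}(\lambda^{-1}).$$
Apply Lemma 3.1 with this source, and use (2.1) for the error. The resulting amplitude is again supported in the tube. So the right side of (4.3) is $O(\lambda^{-1})$ in $L^2$ outside $O+T\omega$.

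For the left side, split $Y'(\phi)f=f_++f_-$ with $f_\pm=\Pi_{\pm\omega}Y'(\phi)f$. Apply Lemma 3.1 to $f_+$ with $(\omega,\lambda)$, and to $f_-$ with $(-\omega,-\lambda)$. Up to $O_{L^2}(\lambda^{-1})$, the left side equals
$$e^{\mathbf i\lambda(x\cdot\omega-T)}W_\omega(T,x)f_+(x-T\omega)+e^{\mathbf i\lambda(x\cdot\omega+T)}W_{-\omega}(T,x)f_-(x+T\omega).$$
The two terms are supported in the disjoint balls $O+T\omega$ and $O-T\omega$. Take the $L^2$ norm of (4.3) over $O-T\omega$ and let $\lambda\to\infty$. Since $W_{-\omega}$ is invertible, we get $f_-=0$.

As $O$ and $f$ are arbitrary,
$$\Pi_{-\omega}Y'(x,\phi(x))\Pi_\omega=0\qquad\text{for all }x,\omega.$$
Using this for both $\omega$ and $-\omega$ shows that $Y'(x,\phi(x))$ commutes with $\alpha\cdot\omega$. Thus it belongs to $\mathcal C$.

The set $H^s_\eta\cap H^\infty$ is dense in $H^s_\eta$. It is invariant under translations, constant unitary matrices, and multiplication by numbers in $[0,1]$. So for each $x$, the values $\phi(x)$ cover the ball $|z|<\eta M/\delta$, and $Y'(x,z)\in\mathcal C$ on that ball.

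Differentiating in $z$ gives $Y''(\alpha_kv_1,v_2)=\alpha_kY''(v_1,v_2)$. By symmetry the same holds in the second argument. Therefore
$$\alpha_1\alpha_2Y''(v_1,v_2)=Y''(\alpha_1v_1,\alpha_2v_2)=\alpha_2\alpha_1Y''(v_1,v_2).$$
Since $\alpha_1\alpha_2=-\alpha_2\alpha_1$ is invertible, $Y''=0$ on the ball. (The same mechanism makes quaternion-differentiable functions affine [14].) Together with $Y(x,0)=0$ and continuity, this proves the formula for $Y$.

Finally, $S$ is continuous and $S(0)=0$. For small $\phi$, both $\phi$ and $S(\phi)$ therefore take values in the ball, and (4.1) shows that $L\in\mathfrak g$. ∎

## 5. Construction of the gauge

In this section we write
$$G(x,z)=A(x)z+Q(x,z),\qquad A(x)=G'(x,0),\qquad b=\mathbb EA.$$
By (3.2), this $b$ agrees with the one in (1.3).

**Lemma 5.1.** *Every $L\in\mathfrak g$ satisfies $[b,L]\in\mathfrak g$ and*
$$\alpha\cdot\nabla L=[A-b,L],\qquad \partial_{x_k}L=[\mathbb E(\alpha_kA),L].\tag{5.1}$$
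*If $L\in\mathfrak g$ vanishes at one point, then $L\equiv0$. Thus $\dim\mathfrak g<\infty$. Furthermore, there is $\rho>0$ such that*
$$Q'(x,z)L(x)z=L(x)Q(x,z)\qquad\text{for all }L\in\mathfrak g,\ x\in\mathbb R^3,\ |z|\le\rho.\tag{5.2}$$

*Proof.* Let $\phi\in H^\infty$ be small in $H^s$, and put $\psi=S(\phi)$, so that $DS(\phi)[L\phi]=L\psi$. Differentiate (4.2) in the direction $L\phi$, and differentiate $DS(\phi)[L\phi]=LS(\phi)$ in the direction $X(\phi)$. We obtain
$$
\begin{aligned}
D^2S(\phi)[X(\phi),L\phi]+DS(\phi)\big[DX(\phi)[L\phi]\big]&=DX(\psi)[L\psi],\\
D^2S(\phi)[L\phi,X(\phi)]+DS(\phi)[LX(\phi)]&=LX(\psi).
\end{aligned}
$$
Because $L$ commutes with the $\alpha_k$, the derivatives of $\phi$ cancel in $DX(\phi)[L\phi]-LX(\phi)$. This difference equals $Z(\phi)$, where
$$Z(x,z)=\big(-\alpha\cdot\nabla L+[A,L]\big)z+Q'(x,z)Lz-LQ(x,z).$$
Subtracting the two identities shows that the admissible map $Z$ is a point symmetry.

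Now apply Proposition 4.1 to $Z$. The last two terms of $Z$ are $O(|z|^2)$. Hence
$$K:=-\alpha\cdot\nabla L+[A,L]\in\mathfrak g,$$
and (5.2) holds for this $L$ with some radius $\rho_L>0$.

Since $K$ takes values in $\mathcal C$, (3.1) and (3.2) give $K=\mathbb EK=[b,L]$. This proves that $[b,L]\in\mathfrak g$, and also the first identity in (5.1). Multiplying that identity on the left by $\alpha_k$ and applying $\mathbb E$ gives the second.

The second identity is a homogeneous linear ODE for $L$ along every line. So evaluation at any one point is injective on $\mathfrak g$, and $\mathfrak g$ has finite dimension. As (5.2) is linear in $L$, we may take $\rho$ to be the smallest $\rho_L$ over a basis. ∎

The function $g$ in (1.3) and its inverse belong to $C_b^\infty([0,T]\times\mathbb R^3;\mathcal C)$. Hence
$$\widetilde G(t,x,z)=gG_1(x,g^{-1}z)+(P_0g)g^{-1}z\tag{5.3}$$
is admissible. Since $g$ commutes with the $\alpha_k$ and $g(0)=I$, the solution of $P_0u=\widetilde G(u)$ with data $\phi\in H^s_\delta$ is $gu_1^\phi$.

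**Proposition 5.1.** *Suppose that $S_1=S_2$. Then $L_0=b_2-b_1$ belongs to $\mathfrak g$, and (1.4) holds. Moreover, $g(T,\cdot)=I$, and there is $\rho_0>0$ such that*
$$\widetilde G(t,x,z)=G_2(x,z)\qquad\text{for all }t,x\text{ and }|z|\le\rho_0.\tag{5.4}$$

*Proof.* By Lemma 4.1 and Proposition 4.1, we have $A_2-A_1\in\mathfrak g$ and $G_2-G_1=(A_2-A_1)z$ for $|z|\le M$. In particular,
$$A_2-A_1=\mathbb E(A_2-A_1)=L_0.$$
This gives (1.4). It also shows that $Q_1=Q_2$ for $|z|\le M$, and that $\Gamma:=A_1-b_1$ equals $A_2-b_2$.

The finite-dimensional space $\mathfrak g$ is invariant under $L\mapsto[b_1,L]$, hence under the exponential of this map. Therefore
$$L_t:=e^{tb_1}L_0e^{-tb_1}\in\mathfrak g.$$
Direct differentiation of (1.3) gives
$$\partial_tg=b_2g-gb_1=gL_t.$$
Let $R=\alpha\cdot\nabla g-[\Gamma,g]$. Then $R(0)=0$, and by (5.1),
$$\partial_tR=RL_t+g\big(\alpha\cdot\nabla L_t-[\Gamma,L_t]\big)=RL_t.$$
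Thus $R=0$, and $P_0g=A_2g-gA_1$. Substituting into (5.3) yields
$$\widetilde G(t,x,z)=A_2z+gQ_1(x,g^{-1}z).$$

Choose $0<\rho_0\le M$ so that $|g^{-1}|\rho_0\le\rho$ everywhere, with $\rho$ from (5.2) for $G_1$. For $|z|\le\rho_0$ and $y=g^{-1}z$, we have $\partial_ty=-L_ty$. Hence
$$\partial_t\big(gQ_1(x,y)\big)=g\big(L_tQ_1(x,y)-Q_1'(x,y)L_ty\big)=0.$$
So $gQ_1(x,g^{-1}z)=Q_1(x,z)=Q_2(x,z)$, which proves (5.4).

For small $\phi$ we have $|gu_1^\phi|\le\rho_0$ everywhere, so $gu_1^\phi=u_2^\phi$ by (5.4) and uniqueness. At time $T$ this reads $(g(T)-I)S_1(\phi)=0$. Differentiating at $\phi=0$ and using the surjectivity of $DS_1(0)$, we conclude that $g(T)=I$. ∎

## 6. Third order linearization

We now allow $G$ to depend on $t$. Fix $\phi\in H^s_\delta\cap H^\infty$, and let $u$, $A=G'(u)$ and $W_\omega$ be as in Sections 2 and 3.

Let $\boldsymbol\omega=(\omega_0,\omega_1,\omega_2,\omega_3)$ consist of four distinct unit vectors in the plane $x_3=0$. For $v_l\in E_{\omega_l}$, define the following function of $(t,x)$:
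$$\Theta_{\boldsymbol\omega}(v_1,v_2,v_3)=W_{\omega_0}^{-1}\Pi_{\omega_0}G'''(u)\big(W_{\omega_1}v_1,W_{\omega_2}v_2,W_{\omega_3}v_3\big).$$

The next proposition is a geometric optics form of the symbol computation in [15, Section 5]. We prove it by pairing with a fourth wave, in the manner of [5].

**Proposition 6.1.** *If $S_1=S_2$, then $G_1$ and $G_2$ give the same $\Theta_{\boldsymbol\omega}$ at every point of $[0,T]\times\mathbb R^3$.*

*Proof.* The four vectors $(1,\omega_l)$ lie in a three-dimensional space. Any three of them are independent, because a line meets a circle at most twice. Hence there are nonzero real numbers $k_l$ with
$$\sum_{l=0}^3k_l\theta_{\omega_l}=0.\tag{6.1}$$
For $l=0,\dots,3$, choose $v_l\in E_{\omega_l}$ and real $\chi_l\in C_c^\infty(\mathbb R^3)$, and put $\phi_l=e^{\mathbf i\lambda k_lx\cdot\omega_l}\chi_lv_l$. Let $w_1,w_2,w_3$ be as in Proposition 2.1. Let $w_0$ solve the transposed equation
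$$(P_0+A^\top)w_0=0,\qquad w_0(0)=\phi_0.$$
For the bilinear dot product, integration by parts gives
$$\frac d{dt}\int w_0\cdot w\,dx=\int w_0\cdot Pw\,dx.$$
In particular, $\int w_0(T)\cdot DS(\phi)[v]\,dx=\int\phi_0\cdot v\,dx$ for all $v\in H^s$. Since $DS(\phi)$ is onto, $S$ determines $w_0(T)$. It therefore determines
$$\mathcal I_\lambda=\int w_0(T)\cdot w_{123}(T)\,dx=\int_0^T\!\!\int w_0\cdot Pw_{123}\,dx\,dt.$$

We apply Lemma 3.1 to each $w_l$, with $-A^\top$ in place of $A$ when $l=0$. Uniformly in $t$, we get $w_l=e^{\mathbf i\lambda k_l\theta_{\omega_l}}a_l+o(1)$ in $L^4$, where
$$a_0=\chi_0(x-t\omega_0)(W_{\omega_0}^{-1})^\top v_0,\qquad a_l=\chi_l(x-t\omega_l)W_{\omega_l}v_l\quad(l=1,2,3).$$
For distinct $l,m\in\{1,2,3\}$, it follows that
$$Pw_{lm}=e^{\mathbf i\lambda(k_l\theta_{\omega_l}+k_m\theta_{\omega_m})}G''(u)(a_l,a_m)+o_{L^2}(1).$$
This phase has $\tau^2-|\xi|^2=2k_lk_m(1-\omega_l\cdot\omega_m)\ne0$. By Lemma 3.2, $w_{lm}\to0$ in $L^2$, uniformly in $t$.

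Hölder's inequality with exponents $(4,4,2)$ now shows that the three $G''$ terms in (2.2) contribute $o(1)$ to $\mathcal I_\lambda$. In the $G'''$ term we use the exponents $(4,4,4,4)$, and the phases cancel by (6.1). Thus
$$\lim_{\lambda\to\infty}\mathcal I_\lambda=\int_0^T\!\!\int\Big(\prod_{l=0}^3\chi_l(x-t\omega_l)\Big)\,v_0\cdot\Theta_{\boldsymbol\omega}(v_1,v_2,v_3)\,dx\,dt.$$

Given $(t_*,x_*)$, take $\chi_l\ge0$ positive at $x_*-t_*\omega_l$ and supported within distance $\epsilon$ of that point. The product of the cutoffs is positive at $(t_*,x_*)$. Since $\omega_0\ne\omega_1$, it is supported within $O(\epsilon)$ of $(t_*,x_*)$. Dividing by its integral and letting $\epsilon\to0$ recovers $v_0\cdot\Theta_{\boldsymbol\omega}(v_1,v_2,v_3)$ at $(t_*,x_*)$. As $v_0\in E_{\omega_0}$ is arbitrary, the proposition follows. ∎

As in [15, Section 7], opposite directions supply the missing polarizations. Fix four pairwise nonparallel unit vectors $\nu_0,\dots,\nu_3$ in the plane $x_3=0$. Since $\Pi_\nu+\Pi_{-\nu}=I$, for all $v_1,v_2,v_3\in\mathbb R^8$ we have
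$$G'''(u)(v_1,v_2,v_3)=\sum_{\boldsymbol\omega}W_{\omega_0}\Theta_{\boldsymbol\omega}\big(W_{\omega_1}^{-1}\Pi_{\omega_1}v_1,\,W_{\omega_2}^{-1}\Pi_{\omega_2}v_2,\,W_{\omega_3}^{-1}\Pi_{\omega_3}v_3\big),\tag{6.2}$$
where the sum runs over the sixteen choices $\omega_l=\pm\nu_l$.

## 7. Collisions in the interior

Formula (6.2) still contains the unknown transport matrices. We control their difference by the difference of the nonlinearities at earlier times.

*Proof of Theorem 1.4.* Put $N=G_2-G_1$. By hypothesis, $N^{(k)}(t,x,0)=0$ for $k=0,1,2$. At $\phi=0$ the two equations therefore have the same transport matrices. Proposition 6.1 and (6.2) then give $N'''(t,x,0)=0$ as well.

Fix $\phi\in H^s_\delta\cap H^\infty$. For $0\le r\le1$, let $u_j^r$ be the solution with data $r\phi$. Let $A_j^r=G_j'(u_j^r)$, with transport matrices $W_{j,\omega}^r$. By Theorem 1.1 and the compactness of $[0,1]$, the functions $u_j^r$ and $\partial_ru_j^r$ are bounded in every $C([0,T];H^\sigma)$, uniformly in $r$.

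Consequently $\partial_ru_j^r$, $G_j^{(k)}(u_j^r)$, $(W_{j,\omega}^r)^{\pm1}$ and the corresponding $\Theta_{\boldsymbol\omega}$ are bounded together with their $x$-derivatives, uniformly in $(r,t)$. They act as uniformly bounded multipliers on $H^2(\mathbb R^3)$.

Below, $\|\cdot\|$ is the $H^2(\mathbb R^3)$ norm at time $t$, and constants do not depend on $r$ or $t$. Set
$$m(t)=\sup_{0\le r\le1}\|N'''(u_1^r)\|,\qquad \mathcal M(t)=\int_0^tm(t')\,dt'.$$
Since $N'''(t,x,0)=0$, the function $m$ is finite and continuous.

*Step 1: lower derivatives.* As $u_1^0=0$, for $k=0,1,2$ we have
$$N^{(k)}(u_1^r)=\int_0^rN^{(k+1)}(u_1^{r'})\,\partial_{r'}u_1^{r'}\,dr'.$$
Using this successively for $k=2,1,0$ gives
$$\|N^{(k)}(u_1^r)\|\le Cm(t),\qquad 0\le k\le3.\tag{7.1}$$
From now on we omit the index $r$.

*Step 2: the solutions.* Let $d=u_2-u_1$. For every $k$,
$$G_2^{(k)}(u_2)-G_2^{(k)}(u_1)=\Big(\int_0^1G_2^{(k+1)}(u_1+\tau d)\,d\tau\Big)d,\tag{7.2}$$
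and the coefficient in parentheses is again a uniformly bounded multiplier. We have $d(0)=0$ and
$$P_0d=G_2(u_2)-G_2(u_1)+N(u_1).$$
The energy estimate, together with (7.1) and (7.2), gives $\|d\|\le C\mathcal M(t)$. Hence
$$\|G_2^{(k)}(u_2)-G_2^{(k)}(u_1)\|\le C\mathcal M(t),\qquad 0\le k\le3.\tag{7.3}$$

*Step 3: the transport matrices.* By (7.1) and (7.3) with $k=1$,
$$\|A_2-A_1\|\le C\big(m(t)+\mathcal M(t)\big).$$
The difference $\Delta=W_{2,\omega}-W_{1,\omega}$ vanishes at $t=0$ and satisfies
$$(\partial_t+\omega\cdot\nabla)\Delta=\Pi_\omega A_2\Delta+\Pi_\omega(A_2-A_1)W_{1,\omega}.$$
Integrate along rays, using the translation invariance of the norm and $\int_0^t\mathcal M\le T\mathcal M(t)$. This gives $\|\Delta\|\le C\mathcal M(t)$. Since $W_{2,\omega}^{-1}-W_{1,\omega}^{-1}=-W_{2,\omega}^{-1}\Delta W_{1,\omega}^{-1}$, we obtain
$$\|W_{2,\omega}^{\pm1}-W_{1,\omega}^{\pm1}\|\le C\mathcal M(t).\tag{7.4}$$

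*Step 4: closing the estimate.* Subtract the two versions of (6.2). By Proposition 6.1 they contain the same $\Theta_{\boldsymbol\omega}$, so (7.4) yields
$$\|G_2'''(u_2)-G_1'''(u_1)\|\le C\mathcal M(t).$$
Combine this with (7.3) for $k=3$, and take the supremum over $r$. We find
$$m(t)\le C\int_0^tm(t')\,dt'.$$
By Grönwall's inequality, $m=0$. Steps 1 and 2 at $r=1$ now give $N(u_1^\phi)=0$ and $u_1^\phi=u_2^\phi$. Both identities extend to all $\phi\in H^s_\delta$ by density and Theorem 1.1. ∎

## 8. Proof of the main theorems

We need one elementary fact about the matrix exponential.

**Lemma 8.1.** *Let $b_1\ne b_2$ be real square matrices of the same size. There is $\zeta\in\mathbb C$, with $|\zeta|\le|b_1|+|b_2|$, such that $t\zeta\in2\pi i(\mathbb Z\setminus\{0\})$ whenever $t>0$ and $e^{tb_1}=e^{tb_2}$.*

*Proof.* Let $\Lambda K=b_2K-Kb_1$, and let $\mathcal V\neq0$ be the span of the matrices $\Lambda^n(b_2-b_1)$, $n\ge0$. Take any complex eigenvalue $\zeta$ of $\Lambda|_{\mathcal V}$. Then $|\zeta|\le|b_1|+|b_2|$.

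With $p_t(\xi)=\int_0^te^{t'\xi}\,dt'$, we have
$$e^{tb_2}e^{-tb_1}-I=p_t(\Lambda)(b_2-b_1).$$
If the left side vanishes, then $p_t(\Lambda)$ vanishes on $\mathcal V$, so $p_t(\zeta)=0$. The zeros of $p_t$ are the nonzero integer multiples of $2\pi i/t$. ∎

*Proof of Theorem 1.2.* Assume (i) and (ii). By (ii), $gu_1^\phi$ solves the second equation with data $\phi$, so it equals $u_2^\phi$. By (i), $g(T)=I$. Hence $S_1=S_2$.

Conversely, let $S_1=S_2$. Proposition 5.1 gives (i) and (1.4). It also gives $b_2-b_1\in\mathfrak g$, so by Lemma 5.1 this function vanishes nowhere or identically.

The solution map of $\widetilde G$ on $H^s_\delta$ is $g(T)S_1=S_2$. By (5.4), $\widetilde G$ and $G_2$ agree near $z=0$. Theorem 1.4 therefore applies to this pair. It gives
$$u_2^\phi=gu_1^\phi,\qquad G_2(x,gu_1^\phi)=\widetilde G(t,x,gu_1^\phi)$$
for all $\phi\in H^s_\delta$. By (5.3), the second identity is (ii). ∎

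*Proof of Theorem 1.3.* We claim that $b_1(x_0)=b_2(x_0)$, where $x_0$ is arbitrary in case (c). In case (a) this follows from (1.3).

In the other two cases, suppose that it fails, and let $\zeta$ be given by Lemma 8.1 for $b_1(x_0)$ and $b_2(x_0)$. By Theorem 1.2(i), $T\zeta\in2\pi i(\mathbb Z\setminus\{0\})$. With (3.1), this gives
$$2\pi/T\le|\zeta|\le|\partial_zF_1(x_0,0)|+|\partial_zF_2(x_0,0)|,$$
which contradicts (b). In case (c), Theorem 1.2 at time $T'$ also gives $T'\zeta\in2\pi i\mathbb Z$. Then $T'/T$ is rational, again a contradiction.

The claim and Theorem 1.2 imply $b_1\equiv b_2$, so $g\equiv I$. The solutions, and hence the reachable sets, coincide. By (ii), $F_1=F_2$ on $\mathcal R_1$, and by continuity on its closure. ∎

*Proof of Corollary 1.1.* Put $q(z)=\langle\beta z,z\rangle$. Here $A_1=-i\beta$, $b_1=0$ and $Q_1=-iq(z)z$.

Suppose that $S_1=S_2$, so that $L=b_2$ belongs to $\mathfrak g$. By (5.1) and (3.2), $L$ is constant and commutes with $i\beta$. Identity (5.2) becomes
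$$q(z)\big(Lz+iL(iz)\big)=-\big(q'(z)Lz\big)z\qquad(|z|\le\rho).$$
Thus every $z$ in a nonempty open set is an eigenvector, with real eigenvalue, of the conjugate-linear map $z\mapsto Lz+iL(iz)$. That map is then a real multiple of the identity, and being conjugate-linear it is zero.

So $L$ is complex-linear. It commutes with $\beta$ and the $\alpha_k$, which generate all complex $4\times4$ matrices, and is therefore a scalar. By (i), $L=-2\pi in/T$ for an integer $n$.

The first equation and the sets $\mathcal R_1(t)$ are invariant under constant phase rotations. Hence (ii) says that $F_2=F_1+2\pi nz/T$ on each $\mathcal R_1(t)$. Conversely, if this identity holds, then $e^{-2\pi int/T}u_1^\phi$ solves the second equation, and $S_2=S_1$. ∎
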